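\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Hyperbolic groups with prescribed nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

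\begin{document}

\begin{abstract}
	We show that every finite simplicial complex $L$ is, without subdivision, the nerve of a hyperbolic group generated by finite subgroups whose Davis complex is a classifying space for proper actions. The groups are systolic and virtually compact special. Over every field, their virtual cohomological dimension is the Castelnuovo--Mumford regularity of the Stanley--Reisner ring of $L$. In particular, every finitely generated Coxeter group is a quotient of a hyperbolic group with the same nerve and the same virtual cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group generated by non-trivial finite subgroups $A_v$, indexed by a finite set $V$. For $J \subseteq V$ write $G_J = \langle A_v : v \in J \rangle$. The \emph{nerve} of $G$ is the simplicial complex $L$ formed by the sets $\sigma \subseteq V$ for which $G_\sigma$ is finite. The \emph{Davis complex} of $G$ is the realisation of the poset of cosets $gG_\sigma$, with $\sigma \in L$. Both notions come from the theory of Coxeter groups, where the Davis complex is always contractible \cite{Davis}. This converts the topology of the nerve into cohomological information about the group, and it has produced many examples, such as the groups of Bestvina and Mess whose cohomological dimension depends on the coefficients \cite{BM, DL}.

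If the Coxeter group is required to be word hyperbolic, the nerve is severely restricted. By Moussong's criterion \cite{Moussong}, the nerve of a hyperbolic right-angled Coxeter group is a flag complex with no induced squares. Every complex of dimension at most $3$ has a subdivision of this kind \cite{PS}, but no closed manifold of dimension at least $5$ has one. Even when arbitrary labels are allowed, spheres of large dimension do not occur as nerves of hyperbolic Coxeter groups \cite{JS03}. It is natural to ask whether these restrictions come from hyperbolicity, or only from the short list of finite Coxeter groups. That is, which complexes are nerves of hyperbolic groups with contractible Davis complex?

The closest earlier results are due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03, JS06} and to Haglund \cite{Haglund}. Their simplices of finite groups realise the boundary of a simplex of any dimension. The method was later extended to produce non-positively curved developments of polytopes and other billiard tables \cite{JS10}. In another direction, Osajda \cite{Osajda} gave a recursive construction of flag-no-square complexes with homology in high degree, in which the complex is an output and cannot be prescribed. We are not aware of a treatment of general complexes.
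\medskip

We show that hyperbolicity places no restriction on the nerve.

\begin{maintheorem}\label{main:nerve}
	Let $L$ be a finite simplicial complex with vertex set $V$, let $(A_v)_{v \in V}$ be non-trivial finite groups, and let $k \geq 7$. There is a group $G$, generated by copies of the $A_v$, such that:
	\begin{enumerate}
		\item the nerve of $G$ is $L$;
		\item $G$ is hyperbolic and virtually compact special;
		\item $G$ acts geometrically on a $k$-systolic complex;
		\item the Davis complex of $G$ is a classifying space for proper actions.
	\end{enumerate}
\end{maintheorem}

We begin with the free product of the $A_v$ and add the simplices of $L$ one at a time. Each step is a Dehn filling of the subgroup carried by the boundary of the new simplex. Two ingredients are taken from \cite{JS03, JS06, Haglund}: we keep retractions onto all the subgroups $G_J$, and we keep their coset complexes $k$-large. We use them to show that the subgroup to be filled is always almost malnormal, so that Wise's Malnormal Special Quotient Theorem applies, and that the filling makes no other $G_J$ finite.

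The dimension of these groups can be read from the nerve. Constantinescu, Kahle and Varbaro \cite{CKV} expressed the virtual cohomological dimension of a Coxeter group through the regularity of the Stanley--Reisner ring $\K[L]$ of its nerve. Our groups extend this correspondence to all squarefree monomial ideals, and keep it within the class of hyperbolic groups.

\begin{maintheorem}\label{main:dimension}
	Let $G$ be a group constructed in the proof of Theorem~\ref{main:nerve}. Then
	\[ \vcd_\K G = \reg \K[L] \]
	for every field $\K$, and $\vcd G$ is the maximum of these numbers.
\end{maintheorem}

When the $A_v$ are large, the nerve also governs the homology of finite-index subgroups. This is the behaviour found by Avramidi, Okun and Schreve for graph products of large finite groups \cite{AOS}.

\begin{maintheorem}\label{main:growth}
	Let $G$ be as in Theorem~\ref{main:nerve}, let $q = \min_v |A_v|$, and let $s$ be the number of simplices in the barycentric subdivision of $L$. For every torsion-free subgroup $\Gamma \leq G$ of finite index, every field $\K$ and every $i$,
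	\[ \left| \frac{b_i(\Gamma;\K)}{[G:\Gamma]} - \tilde b_{i-1}(L;\K) \right| \leq \frac sq. \]
\end{maintheorem}

The fillings can be chosen compatibly with a given quotient. We obtain a hyperbolisation of Coxeter groups that leaves the nerve untouched.

\begin{maincorollary}\label{main:coxeter}
	Let $(W,S)$ be a Coxeter system with $S$ finite. There is a virtually compact special hyperbolic group $G$, generated by involutions indexed by $S$, which surjects onto $W$ and has the same nerve and the same virtual cohomological dimension as $W$.
\end{maincorollary}

\subsection*{Structure of the paper}
\begin{itemize}
	\item Section~\ref{sec:preliminaries} collects the results that we quote.
	\item In Section~\ref{sec:admissible} we introduce admissible groups, and study their coset complexes and Davis complexes.
	\item Section~\ref{sec:filling} explains how to add one simplex to the nerve.
	\item Section~\ref{sec:proofs} contains the proofs of the statements above.
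	\item Section~\ref{sec:next} lists some problems that remain open.
\end{itemize}

\section{Preliminaries}\label{sec:preliminaries}

We identify a simplex with its set of vertices, and we regard $\varnothing$ as a simplex. The full subcomplex of $L$ on $J \subseteq V$ is denoted by $L_J$. A \emph{minimal non-face} of $L$ is a set $\sigma \notin L$ all of whose proper subsets belong to $L$.

\subsection{Systolic complexes}

\begin{definition}
	A simplicial complex is \emph{$k$-large} if it is flag and has no induced cycle of length $m$ with $4 \leq m < k$. It is \emph{$k$-systolic} if it is connected and simply connected, and the link of every non-empty simplex is $k$-large.
\end{definition}

The following facts do not require local finiteness.

\begin{theorem}[\cite{JS06}]\label{systolic}
	Let $X$ be a finite-dimensional $k$-systolic complex, with $k \geq 6$.
	\begin{enumerate}
		\item $X$ is $k$-large and contractible.
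		\item If $x$ and $z$ are vertices at distance $n+1$, the neighbours of $z$ at distance $n$ from $x$ span a simplex.
	\end{enumerate}
\end{theorem}

A proper $G$-complex is a \emph{classifying space for proper actions} if the fixed set of every finite subgroup of $G$ is contractible.

\begin{theorem}[\cite{CO}]\label{fixed-sets}
	A locally finite, finite-dimensional $6$-systolic complex on which $G$ acts properly is a classifying space for proper actions of $G$.
\end{theorem}

Call two simplices \emph{compatible} if their union is a simplex. The next lemma says that the face complex of a $k$-large complex is $k$-large. It is due to Haglund, see \cite{JS10}, and we include its short proof.

\begin{lemma}\label{faces}
	Let $X$ be a $k$-large complex. Then any finite set of pairwise compatible simplices is contained in a simplex, and the compatibility graph on the non-empty simplices of $X$ has no induced cycle of length $m$ with $4 \leq m < k$.
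\end{lemma}

\begin{proof}
	The first statement follows from flagness. Suppose that $\tau_1, \dots, \tau_m$ is an induced cycle with $4 \leq m < k$, and choose it with $\sum |\tau_i|$ minimal. The $\tau_i$ cannot all be vertices, so we may assume that $\tau_1 = \alpha \cup \beta$ for two proper faces $\alpha$ and $\beta$. By flagness one of them, say $\alpha$, is not compatible with $\tau_3$. On the other hand, $\alpha$ is compatible with $\tau_2$ and $\tau_m$. If $j \geq 4$ is the least index such that $\alpha$ is compatible with $\tau_j$, then $\alpha, \tau_2, \dots, \tau_j$ is an induced cycle that contradicts minimality.
\end{proof}

\subsection{Coset complexes}
Given a family of subgroups $(H_i)$ of a group $H$, its \emph{coset complex} is the nerve of the covering of $H$ by the cosets $hH_i$. Thus the vertices are the cosets, and a set of cosets spans a simplex when it has a common element.

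\begin{theorem}[\cite{AH}]\label{coset}
	The coset complex is connected and simply connected if and only if $H$ is the colimit of the diagram formed by the $H_i$ and their pairwise intersections.
\end{theorem}

\subsection{Dehn filling}
A subgroup $P \leq G$ is \emph{almost malnormal} if $P \cap gPg^{-1}$ is finite for every $g \notin P$. We need only three facts about virtually compact special groups \cite{HW}: they include the finitely generated virtually free groups, they are residually finite, and they satisfy the Malnormal Special Quotient Theorem.

\begin{theorem}[\cite{Wise, AGM}]\label{msqt}
	Let $G$ be hyperbolic and virtually compact special, and let $P \leq G$ be quasiconvex and almost malnormal. There is a finite-index subgroup $\dot P \leq P$ such that, for every finite-index normal subgroup $N$ of $P$ contained in $\dot P$, the quotient $G/\ncl N$ is hyperbolic and virtually compact special.
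\end{theorem}

\subsection{Regularity}
By Hochster's formula \cite{Hochster}, the regularity of the Stanley--Reisner ring of $L$ over a field $\K$ is
\[ \reg \K[L] = \max \{ d : \tilde H_{d-1}(L_J;\K) \neq 0 \text{ for some } J \subseteq V \}. \]
The reader may take this as a definition. The same number is known as the Leray number of $L$.

\begin{lemma}\label{links}
	If $d = \reg \K[L]$, then $\tilde H_i(\lk \sigma;\K) = 0$ for all $\sigma \in L$ and $i \geq d$.
\end{lemma}

\begin{proof}
	Let $v \notin J$. The complex $L_{J \cup \{v\}}$ is obtained from $L_J$ by coning off $(\lk v)_J$, so there is an exact sequence
	\[ \tilde H_{i+1}(L_{J \cup \{v\}}) \to \tilde H_i((\lk v)_J) \to \tilde H_i(L_J). \]
	Hence passing to the link of a vertex does not increase the regularity, and we can induct on $|\sigma|$.
\end{proof}

\section{Admissible groups and their Davis complexes}\label{sec:admissible}

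From now on we fix $V$, the groups $A_v$, and $k \geq 7$. All the nerves that we consider have vertex set $V$.

Following \cite{JS03}, we call a group $G$ generated by copies of the $A_v$ \emph{retractive} if, for every $J \subseteq V$, there is an endomorphism $r_J$ of $G$ that is the identity on $A_v$ for $v \in J$ and trivial on $A_v$ for $v \notin J$. Then $r_J$ is a retraction onto $G_J$, and $r_I r_J = r_{I \cap J}$. It follows that
\[ G_I \cap G_J = G_{I \cap J}, \]
and that $G_I \leq G_J$ only if $I \subseteq J$.

Let $X(G_J)$ be the coset complex of $G_J$ with respect to the subgroups $G_{J \setminus \{v\}}$, for $v \in J$. We say that the vertex $gG_{J \setminus \{v\}}$ has \emph{type} $v$. The action of $G_J$ preserves types, and the vertices of a simplex have distinct types. The intersection formula has two consequences.
\begin{itemize}
	\item Sending a non-empty simplex to the intersection of its vertices is an order-reversing bijection onto the set of cosets $gG_I$, with $g \in G_J$ and $I \subsetneq J$. Two simplices are compatible exactly when their cosets intersect.
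	\item The link of the simplex corresponding to $G_I$ is $G_I$-equivariantly isomorphic to $X(G_I)$. The isomorphism intersects each vertex with $G_I$.
\end{itemize}

\begin{definition}
	A retractive group $G$ is \emph{$L$-admissible} if:
	\begin{enumerate}
		\item for every $\sigma \in L$, the group $G_\sigma$ is finite and $X(G_\sigma)$ is $k$-large;
		\item $G$ is the colimit of the groups $G_\sigma$, for $\sigma \in L$.
	\end{enumerate}
\end{definition}

\begin{remark}\label{parabolic}
	If $G$ is $L$-admissible, then $G_J$ is the colimit of the $G_\sigma$ with $\sigma \in L_J$. Indeed, the maps $r_J \colon G_\sigma \to G_{\sigma \cap J}$ define a homomorphism from $G$ to this colimit, which is a left inverse to the natural map. So $G_J$ is $L_J$-admissible, with $J$ in the role of $V$.
\end{remark}

We will use the following functions twice. Choose a non-trivial $a_v \in A_v$, and define $f_v \colon A_v \to \Z$ by $f_v(1) = 1$, $f_v(a_v) = -1$, and $f_v = 0$ elsewhere. For $g \in G_J$ set $f_J(g) = \prod_{v \in J} f_v(r_{\{v\}}(g))$. Right multiplication by $A_v$ affects only the factor indexed by $v$, so
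\begin{equation}\label{zero-sum}
	f_J(1) = 1 \qquad \text{and} \qquad \sum_{a \in A_v} f_J(ga) = 0 \quad \text{for all } g \in G_J,\ v \in J.
\end{equation}

\begin{proposition}\label{non-faces}
	Let $G$ be $L$-admissible, and let $J \notin L$. Then $X(G_J)$ is $k$-systolic and $G_J$ is infinite. In particular, the nerve of $G$ is $L$.
\end{proposition}

\begin{proof}
	We argue by induction on $|J|$. The links of $X(G_J)$ are the complexes $X(G_I)$ with $I \subsetneq J$. They are $k$-large by definition if $I \in L$, and by induction and Theorem~\ref{systolic} otherwise.

	Every simplex of $L_J$ lies in some $J \setminus \{v\}$. By Remark~\ref{parabolic}, the group $G_J$ is therefore the colimit of the $G_{J \setminus \{v\}}$ and their pairwise intersections. Theorem~\ref{coset} shows that $X(G_J)$ is connected and simply connected, so it is $k$-systolic.

	The top-dimensional simplices of $X(G_J)$ correspond to the elements of $G_J$, and their facets correspond to the cosets of the $A_v$. Orient all simplices by an ordering of the types. If $G_J$ were finite, \eqref{zero-sum} would say that $f_J$ is a non-zero cycle of top dimension $|J| - 1 \geq 1$. This is impossible, as $X(G_J)$ is contractible.
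\end{proof}

Let $\cP$ be the poset of cosets $gG_\sigma$ with $\sigma \in L$, ordered by inclusion, and let $\Sigma = |\cP|$ be the Davis complex.

\begin{proposition}\label{davis}
	Let $G$ be $L$-admissible. Then $G$ acts geometrically on a $k$-systolic complex, and $\Sigma$ is a classifying space for proper actions.
\end{proposition}

\begin{proof}
	If $V \in L$, then $G$ is finite and is the greatest element of $\cP$, so there is nothing to prove. Assume that $V \notin L$.

	We first show that $\Sigma$ is contractible. Let $\cP_j$ be the union of $\cP$ and the cosets $gG_J$ with $J \notin L$ and $|J| \leq j$. A coset $gG_J$ in $\cP_j \setminus \cP_{j-1}$ is maximal in $\cP_j$. The elements below it lie in $\cP_{j-1}$ and span a copy of the barycentric subdivision of $X(G_J)$, which is contractible by Proposition~\ref{non-faces}. So $|\cP_j|$ is obtained from $|\cP_{j-1}|$ by coning off contractible subcomplexes, and the inclusion is a homotopy equivalence. Now $\cP_0 = \cP$, while $\cP_{|V|}$ has the greatest element $G$.

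	Let $Z$ be the coset complex of $G$ with respect to the groups $G_\sigma$, where $\sigma$ runs over the maximal simplices of $L$. These groups are finite, so $Z$ is locally finite and the action of $G$ on it is geometric. The vertices of $Z$ correspond to simplices of $X(G)$, and a set of them spans a simplex of $Z$ exactly when their union is a simplex of $X(G)$. By Lemma~\ref{faces} the complex $Z$ is $k$-large. Its links are full subcomplexes, so they are $k$-large too.

	Let $F \leq G$ be finite. If $F$ stabilises $gG_\sigma$, it also stabilises $gG_\tau$ for every $\tau \supseteq \sigma$. Hence $\Sigma^F$ is covered by the cones $|\cP^F_{\leq c}|$, where $c$ runs over the vertices of $Z$ fixed by $F$. A non-empty intersection of such cosets is again an element of $\cP^F$, so an intersection of these cones is either empty or a cone. By the nerve theorem, $\Sigma^F$ is homotopy equivalent to the full subcomplex of $Z$ on the vertices fixed by $F$. This subcomplex is $Z^F$, because the vertices of a simplex of $Z$ lie in distinct $G$-orbits.

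	Taking $F$ trivial shows that $Z$ is contractible, and thus $k$-systolic. For general $F$, Theorem~\ref{fixed-sets} then shows that $\Sigma^F$ is contractible.
\end{proof}

\section{The filling procedure}\label{sec:filling}

This section is devoted to the inductive step of the construction.

\begin{theorem}\label{filling}
	Let $G$ be an $L$-admissible group that is hyperbolic and virtually compact special, and let $\sigma$ be a minimal non-face of $L$. Every finite-index subgroup of $G_\sigma$ contains a finite-index normal subgroup $N$ of $G_\sigma$ such that $G/\ncl N$ is $(L \cup \{\sigma\})$-admissible, hyperbolic, and virtually compact special.
\end{theorem}

To apply Theorem~\ref{msqt} we need $G_\sigma$ to be almost malnormal. We prove this by following fixed vertices down through the links of $X(G)$.

\begin{lemma}\label{malnormal}
	If $G$ is $L$-admissible and $\sigma$ is a minimal non-face of $L$, then $G_\sigma$ is almost malnormal in $G$.
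\end{lemma}

\begin{proof}
	For $J \supseteq \sigma$, let $\tau_J$ be the simplex of $X(G_J)$ with vertices $G_{J \setminus \{v\}}$, for $v \in J \setminus \sigma$. It is fixed pointwise by $G_\sigma$. We claim that a subgroup $H \leq G_\sigma$ that fixes a vertex of $X(G_J)$ outside $\tau_J$ is finite.

	We induct on $|J|$. If $J = \sigma$, then $H$ is conjugate into some $G_{\sigma \setminus \{v\}}$, which is finite by minimality of $\sigma$.

	Suppose that $J \neq \sigma$, so that $\tau_J$ is non-empty. By Proposition~\ref{non-faces} the complex $X(G_J)$ is $k$-systolic. If $H$ fixes vertices $x$ and $z$ at distance $n+1$, it preserves the simplex given by Theorem~\ref{systolic}(2). Since it preserves types, it fixes a neighbour of $z$ at distance $n$ from $x$. Therefore the vertices fixed by $H$ span a connected graph. It follows that $H$ fixes a vertex $y \notin \tau_J$ that is adjacent to a vertex $x = G_{J \setminus \{v\}}$ of $\tau_J$. The link of $x$ is $H$-equivariantly isomorphic to $X(G_{J \setminus \{v\}})$, and the isomorphism takes $\tau_J \setminus \{x\}$ to $\tau_{J \setminus \{v\}}$. Applying the inductive hypothesis to $y$ proves the claim.

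	Now let $g \notin G_\sigma$. As $G_\sigma$ is the intersection of the groups $G_{V \setminus \{v\}}$ with $v \notin \sigma$, one of these groups does not contain $g$. The corresponding vertex $gG_{V \setminus \{v\}}$ lies outside $\tau_V$ and is fixed by $gG_\sigma g^{-1}$. By the claim, $G_\sigma \cap gG_\sigma g^{-1}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filling}]
	Write $P = G_\sigma$. It is a retract of $G$, so it is undistorted and hence quasiconvex. It is almost malnormal by Lemma~\ref{malnormal}. Let $\dot P$ be the subgroup given by Theorem~\ref{msqt}.

	The complex $X(P)$ is $k$-systolic. All the groups $G_{\sigma \setminus \{v\}}$ are finite, so $X(P)$ is locally finite and $P$ acts on it geometrically. Thus only finitely many conjugacy classes of elements of $P$ move some vertex by less than $k$. Since $P$ is residually finite, the given finite-index subgroup contains a finite-index normal subgroup $N$ of $P$ such that:
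	\begin{enumerate}
		\item[(a)] $N \leq \dot P$;
		\item[(b)] $r_{\sigma \setminus \{v\}}(N) = 1$ for every $v \in \sigma$;
		\item[(c)] each non-trivial element of $N$ moves every vertex of $X(P)$ by at least $k$.
	\end{enumerate}
	Let $G' = G/\ncl N$. By (a) it is hyperbolic and virtually compact special. It remains to check admissibility.

	If $J \supseteq \sigma$, then $r_J$ fixes $N$ pointwise. Otherwise the restriction of $r_J$ to $P$ factors through some $r_{\sigma \setminus \{v\}}$, and kills $N$ by (b). In both cases $r_J$ descends to $G'$. Applying these retractions to $\ncl N$ gives
	\[ G_J \cap \ncl N = 1 \quad \text{if } J \not\supseteq \sigma, \qquad \text{and} \qquad P \cap \ncl N = N. \]
	Hence $G'$ is retractive, $G'_\tau = G_\tau$ for every $\tau \in L$, and $G'_\sigma = P/N$ is finite.

	By (c), the natural map $X(P) \to N \backslash X(P) = X(P/N)$ is a covering of simplicial complexes, and every closed edge path of length less than $k$ lifts to a closed path. A cycle of length $m$ with $4 \leq m < k$ therefore lifts to a cycle of $X(P)$, and a chord of the lift projects to a chord. Since triangles lift, every clique lifts to a clique, and so spans a simplex. This shows that $X(P/N)$ is $k$-large.

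	Finally, by Remark~\ref{parabolic} the group $P$ is the colimit of the $G_\tau$ with $\tau \subsetneq \sigma$. The colimit of the $G'_\tau$ over $L \cup \{\sigma\}$ is thus the pushout of $G \leftarrow P \to P/N$, which is $G'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main:nerve}]
	Let $L_0$ be the $0$-skeleton of $L$. The free product of the $A_v$ is $L_0$-admissible. It is virtually free, so it is hyperbolic and virtually compact special.

	List the remaining simplices $\sigma_1, \dots, \sigma_\ell$ of $L$ in order of non-decreasing dimension, and set $L_i = L_{i-1} \cup \{\sigma_i\}$. Then $\sigma_i$ is a minimal non-face of $L_{i-1}$. After $\ell$ applications of Theorem~\ref{filling} we obtain an $L$-admissible group $G$ that is hyperbolic and virtually compact special. The other assertions follow from Propositions~\ref{non-faces} and~\ref{davis}.
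\end{proof}

\subsection{Cohomological dimension}
We use the standard filtration of the Davis complex, as in \cite{Davis, PP}. For $\sigma \in L$, let $K_\sigma$ be the realisation of the poset $\{\tau \in L : \tau \supseteq \sigma\}$, and let $\partial K_\sigma$ be the subcomplex obtained by removing the vertex $\sigma$. Then $\partial K_\sigma$ is the barycentric subdivision of $\lk \sigma$, and $K_\sigma$ is the cone over it. We view $K = K_\varnothing$ as a subcomplex of $\Sigma$ through $\tau \mapsto G_\tau$.

Let $\Sigma_j \subseteq \Sigma$ be spanned by the cosets $gG_\sigma$ with $|\sigma| \geq j$. Sorting chains of cosets by their least element gives an isomorphism of complexes of $\K G$-modules
\begin{equation}\label{filtration}
	C_*(\Sigma_j, \Sigma_{j+1};\K) \cong \bigoplus_{\sigma \in L,\ |\sigma| = j} \K[G/G_\sigma] \otimes_\K C_*(K_\sigma, \partial K_\sigma;\K).
\end{equation}

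\begin{proof}[Proof of Theorem~\ref{main:dimension}]
	By Proposition~\ref{davis}, every finite subgroup of $G$ is conjugate into some $G_\sigma$ with $\sigma \in L$. So $\Gamma = \bigcap_{\sigma \in L} \ker r_\sigma$ is torsion-free and has finite index, and $\Gamma \backslash \Sigma$ is a finite classifying space for it. Let $d = \reg \K[L]$.

	We start with the upper bound. Let $M$ be a $\K\Gamma$-module. Each $\K[G/G_\sigma]$ is a free $\K\Gamma$-module of finite rank. By \eqref{filtration}, the group $H^i_\Gamma(\Sigma_j, \Sigma_{j+1};M)$ is therefore a finite sum of groups of the form
	\[ H^i(K_\sigma, \partial K_\sigma;\K) \otimes_\K M \cong \tilde H^{i-1}(\lk \sigma;\K) \otimes_\K M. \]
	These vanish for $i > d$ by Lemma~\ref{links}. The filtration is finite, so $H^i(\Gamma;M) = 0$ for $i > d$.

	For the lower bound we may assume that $d \geq 1$. Choose $J$ with $\tilde H_{d-1}(L_J;\K) \neq 0$. Dimension does not increase on passing to subgroups, so by Remark~\ref{parabolic} we may replace $G$ with $G_J$ and assume that $J = V$. Let $c \in C_d(K;\K)$ represent a non-zero class in $H_d(K, \partial K;\K)$. As $\partial K$ is the union of the $K_{\{v\}}$, we can write $\partial c = \sum_v c_v$ with $c_v$ supported in $K_{\{v\}}$. Note that $A_v$ fixes $c_v$.

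	The function $f_V$ is constant on the cosets of $\Gamma$, so
	\[ z = \sum_{\Gamma g \in \Gamma \backslash G} f_V(g) \, gc \]
	is a well-defined chain in $\Gamma \backslash \Sigma$. The group $A_v$ acts freely on $\Gamma \backslash G$ from the right, and $gc_v$ is constant on its orbits. Hence $\partial z = 0$ by \eqref{zero-sum}. Collapsing the complement of $K \setminus \partial K$ to a point defines a map $\Gamma \backslash \Sigma \to K/\partial K$, which sends $[z]$ to $f_V(1)[c] = [c]$. Thus $H_d(\Gamma;\K) \neq 0$, and $\cd_\K \Gamma = d$.

	Lastly, let $n = \cd \Gamma$, so that $\cd_\K \Gamma \leq n$ for every field $\K$. The functor $H^n(\Gamma;-)$ is naturally isomorphic to $D \otimes_{\Z\Gamma} -$, where $D = H^n(\Gamma;\Z\Gamma)$ is non-zero and finitely generated. The module $D$ has a simple quotient, which is a vector space over some prime field $\K$. Then $H^n(\Gamma;\K\Gamma) \cong D \otimes_\Z \K$ is non-zero, so $\cd_\K \Gamma = n$.
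\end{proof}

\subsection{Finite-index subgroups and Coxeter quotients}

\begin{proof}[Proof of Theorem~\ref{main:growth}]
	Let $m = [G:\Gamma]$, and consider the pair $(Y, Y_1) = (\Gamma \backslash \Sigma, \Gamma \backslash \Sigma_1)$. The space $Y$ is a classifying space for $\Gamma$. By \eqref{filtration} with $j = 0$, the vector space $H_i(Y, Y_1;\K)$ has dimension $m \, \tilde b_{i-1}(L;\K)$.

	The complex $\Sigma_1$ has at most $s$ orbits of cells, and each stabiliser has order at least $q$. So $Y_1$ has at most $ms/q$ cells. By the long exact sequence of the pair, the dimensions of $H_i(Y;\K)$ and $H_i(Y, Y_1;\K)$ differ by at most $ms/q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:coxeter}]
	Let $L$ be the nerve of $W$, and take $A_v = \Z/2\Z$ for all $v \in S$. The free product of the $A_v$ surjects onto $W$. Suppose that, in the proof of Theorem~\ref{main:nerve}, this surjection descends to the group with nerve $L_{i-1}$. The subgroup to be filled next has finite image in $W$, because $\sigma_i \in L$. Theorem~\ref{filling} allows us to choose $N$ in the kernel of the map to $W$, so the surjection descends once more.

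	The final group $G$ surjects onto $W$ and has nerve $L$. Both $\vcd G$ and $\vcd W$ are equal to $\max_\K \reg \K[L]$, by Theorem~\ref{main:dimension} and by \cite{CKV} respectively.
\end{proof}

\section{Further directions}\label{sec:next}

Our argument gives no useful bound on the orders of the groups $G_\sigma$, since it uses residual finiteness and Theorem~\ref{msqt} once for each simplex. It would be interesting to know how small these groups can be in terms of $\dim L$. We also do not know whether the Davis complex itself can always be given an invariant $\mathrm{CAT}(-1)$ metric.
\medskip

We have not decided whether the cohomological dimension of a torsion-free hyperbolic group is bounded by some function of its rational cohomological dimension. By Theorem~\ref{main:dimension}, such a bound would also bound the regularity of every squarefree monomial ideal in positive characteristic in terms of its regularity in characteristic zero. Conversely, suppose that there were complexes $L_n$ with $\reg \Q[L_n]$ bounded and $\reg \mathbb{F}_p[L_n]$ unbounded. The free product of torsion-free finite-index subgroups of the corresponding groups would then have finite rational and infinite integral cohomological dimension.

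\end{document}
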